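# The price of revenue maximization in trading networks is 3.146…

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform introduces buyers to sellers in a trading network and earns a commission on the trades it arranges. D'Amico-Wong, Gonczarowski, Ma and Parkes showed that the worst-case welfare loss from a revenue-maximizing platform lies between a factor 2 and a logarithmic factor, and conjectured that it is 2. We determine it exactly: it is the root $\rho=3.14619\ldots$ of $\rho-\ln\rho=2$. We also find the exact trade-off between revenue and welfare, and an asymptotically optimal approximation algorithm for revenue. Finally, we extend the fee-cap theorem of Eden, Ma and Parkes to gross-substitutes valuations and coarse correlated equilibria.

## 1. Model and previous results

We use the model of [2], which is Chapter 4 of Ma's thesis [1].

A *market* consists of a finite set $B$ of unit-demand buyers, a finite set $S$ of unit-supply sellers, values $v_{bs}\ge0$, and a set $E_0\subseteq B\times S$ of *world edges*. For $G\subseteq B\times S$, let $W(G)$ be the maximum weight of a matching in $G$. Put
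$$W_0=W(E_0),\qquad W^*=W(B\times S),$$
and assume $W^*>0$.

An *outcome* is a set $P$ of *platform edges*, disjoint from $E_0$, together with a maximum-weight matching $M$ of $G=E_0\cup P$. Its *welfare* is $W(G)$. Seller $s$ has price
$$p_s=W(G)-W(G-s),$$
and the *revenue* is $\sum_{bs\in M\cap P}p_s$. Let $\mathrm{Rev}^*$ be the largest revenue of any outcome. Pairs of value zero affect neither prices nor welfare, so we omit them from all matchings.

Let $u_b=v_{bs}-p_s$ if $bs\in M$, and $u_b=0$ if $b$ is unmatched. We use the standard fact [4, 5] that $p$ is the coordinatewise largest price vector satisfying the competitive equilibrium conditions
$$p,u\ge0,\qquad p_s=0\ \text{ for unsold }s,\qquad u_b\ge v_{bs}-p_s\ \text{ for all }bs\in G.\tag{1}$$
In particular, the revenue of an outcome is at most its welfare.

The *price of revenue maximization* (PRM) is the supremum of $W^*/W(G)$ over all markets and all revenue-optimal outcomes.

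Let $\nu=\min(|B|,|S|)$ and $H_\nu=\sum_{k\le\nu}1/k$. To my knowledge, the best previous results are the following, all from [1, 2].

- **Welfare.** The ratio $W^*/W(G)$ at a revenue-optimal outcome is at most $H_\nu+1$, and $\mathrm{PRM}\ge2$. The authors conjecture that $\mathrm{PRM}=2$.
- **Revenue.** Revenue $(W^*-W_0)/H_\nu$ can be obtained in polynomial time. This is an $O(\log\nu)$-approximation when $W^*-W_0=\Omega(W^*)$.
- **Complexity.** Maximizing revenue is APX-hard.

## 2. New results

For $r\in[0,1]$ define
$$h(r)=r(1-\ln r),\qquad g(r)=\max\{r,\;1-h(r)\},$$
with $h(0)=0$. The function $h$ is an increasing bijection of $[0,1]$. So $g$ is minimized where $r=1-h(r)$, that is, where $1/r-\ln(1/r)=2$. Hence
$$\min g=g(1/\rho)=1/\rho,$$
where $\rho=3.14619\ldots$ is the root of $\rho-\ln\rho=2$ greater than 1.

**Theorem 1 (main theorem).** $\mathrm{PRM}=\rho$. More precisely:

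(a) In every market, every revenue-optimal outcome has welfare at least $g(\mathrm{Rev}^*/W^*)\,W^*\ge W^*/\rho$.

(b) For every $r\in(0,1)$ there is a sequence of markets with $\mathrm{Rev}^*/W^*\to r$ in which every revenue-optimal outcome has welfare at most $(g(r)+o(1))W^*$.

This replaces the logarithmic bound by the optimal constant and disproves the conjecture. Part (a) follows from a sharp revenue guarantee.

**Theorem 2.** There is a deterministic polynomial-time algorithm with the following property. If $W^*-W_0\ge\gamma W^*$ with $\gamma\in[0,1]$, it finds a set $P$ that earns at least $h^{-1}(\gamma)W^*$ under every maximum-weight matching of $E_0\cup P$. For each $\gamma\in(0,1)$, no larger fraction of $W^*$ can be guaranteed, even with unlimited computation.

For fixed $\gamma>0$ this is a constant-factor approximation. Its dependence on $\gamma$ is asymptotically optimal.

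**Theorem 3.** Assume $\mathsf P\ne\mathsf{NP}$.

(a) For every fixed $c$, revenue cannot be approximated within a factor $2^{n^c}$ in polynomial time, where $n=|B|+|S|$ and values are written in binary.

(b) On markets with $W^*-W_0\ge\gamma W^*$, the best polynomial-time approximation ratio is $(1+o(1))\gamma^{-1}\ln(1/\gamma)$ as $\gamma\to0$. The algorithm of Theorem 2 attains it.

Chapter 2 of the thesis [1], based on [3], studies a related model in which sellers decide whether to join the platform at commission rate $\alpha$. It proves a tight price of anarchy of $(2-\alpha)/(1-\alpha)$ for Nash equilibria with unit-demand or additive-over-partition buyers, and leaves gross substitutes open. Theorem 4 in Section 6 settles that case.

## 3. The upper bound

### 3.1 The algorithm

The algorithm of [2] repeatedly deletes the platform edge that earns least. We modify it to compare each edge's marginal contribution with its value.

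For a set $P$ of platform edges and $e\in P$, define
$$f(P)=W(E_0\cup P),\qquad \delta_e(P)=f(P)-f(P-e),\qquad \mu(P)=\sum_{e\in P}\delta_e(P).$$
Clearly $0\le\delta_e(P)\le v_e$.

Every outcome with platform edges $P$ earns at least $\mu(P)$. Indeed, if $e=bs$ has $\delta_e(P)>0$, then $e$ lies in every maximum-weight matching of $G=E_0\cup P$, and
$$p_s=W(G)-W(G-s)\ge W(G)-W(G-e)=\delta_e(P).$$

**Algorithm.** Let $P_0$ be the set of non-world edges in a maximum-weight matching of $B\times S$. Starting from $P=P_0$, repeatedly delete an edge $e$ minimizing $\delta_e(P)/v_e$, until $P$ is empty. Among all sets visited, return one with the largest $\mu$.

This needs polynomially many matching computations. Let $R$ be the largest value of $\mu$ visited, so $0\le R\le W^*$.

Suppose $e$ is deleted from $P$, and let $x=\sum_{e'\in P}v_{e'}$. The smallest ratio is at most the weighted average of the ratios, so
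$$\frac{\delta_e(P)}{v_e}\le\frac{\mu(P)}x\le\min\Big\{1,\frac Rx\Big\}.$$
The right side is nonincreasing in $x$. Therefore
$$f(P)-f(P-e)\le\int_{x-v_e}^{x}\min\{1,R/t\}\,dt.$$
Over the whole run, these intervals have disjoint interiors and lie in $[0,W^*]$. Also $f(P_0)=W^*$ and $f(\emptyset)=W_0$. Summing gives
$$W^*-W_0\le\int_0^{W^*}\min\{1,R/t\}\,dt=W^*\,h(R/W^*).\tag{2}$$
This proves the guarantee in Theorem 2.

**Proof of Theorem 1(a).** Let $r=\mathrm{Rev}^*/W^*$, and let $W$ be the welfare of a revenue-optimal outcome. Then $W\ge\mathrm{Rev}^*=rW^*$. Since $R\le\mathrm{Rev}^*$ and $h$ is increasing, (2) also gives $W\ge W_0\ge(1-h(r))W^*$. ∎

The number $\rho$ also occurs as an upper bound in a different problem, in Fei's analysis of bilateral trade [6].

### 3.2 Theorem 2 is tight

Call a seller *private* to a buyer if it has no world edges and only that buyer values it positively. A *private trade* is a trade with such a seller.

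For $0<a\le n$, define a market $A(n,a)$ as follows.

- There are $n$ buyers, each with a private seller of value 1.
- There are $n$ *common* sellers, each joined to every buyer by a world edge.
- Every buyer values the $k$-th common seller at $\max\{0,1-a/k\}$.

Suppose an outcome has $k\ge1$ private trades. At most $n-k$ common sellers sell, so one with index at least $k$ is unsold. By (1), every buyer has utility at least $1-a/k$, and each private trade has price at most $a/k$. Hence
$$\mathrm{Rev}^*\le a,\qquad W^*=n,\qquad W^*-W_0=\sum_{k=1}^n\min\{1,a/k\}.\tag{3}$$

Take any $r$ with $h^{-1}(\gamma)<r\le1$ and set $a=rn$. Then $\mathrm{Rev}^*\le rW^*$, while $(W^*-W_0)/W^*\to h(r)>\gamma$ as $n\to\infty$. This completes the proof of Theorem 2. ∎

## 4. The lower bound

### 4.1 A three-buyer counterexample to the conjecture

This example is not needed for Theorem 1, but it can be checked by hand.

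Buyers $b_1,b_2,b_3$ all value the common sellers $s_1,s_2,s_3$ at $(w_1,w_2,w_3)=(3,5,7)$. The world edges are the pairs $b_is_j$ with $i\ne j$. Each buyer also has a private seller of value 11. Thus $W^*=33$.

Adding the three edges $b_is_i$ and trading on them earns 15. Now consider an outcome with $k\ge1$ private trades.

If $k=3$, all common sellers are unsold. The utilities are then at least $7,7,5$, so the revenue is at most 14.

If $k\in\{1,2\}$, some $s_j$ with $j\ge k$ is unsold. So every buyer other than $b_j$ has utility at least $w_k$. The same holds for $b_j$ if it trades on a platform edge. To see this, choose $j'\in\{2,3\}\setminus\{j\}$. The seller $s_{j'}$ is either unsold or bought by another buyer, and in both cases $w_{j'}-p_{s_{j'}}\ge w_k$. Thus the revenue is at most
$$k(11-w_k)+\sum_{i>k}(w_i-w_k)=14.$$

So a revenue-optimal outcome has no private trade, and its welfare is 15. The ratio is $33/15>2$.

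### 4.2 Proof of Theorem 1(b)

We stack many markets resembling $A(n,a)$, at different scales. At each level the platform can earn about $r$ in two ways. It can arrange efficient private trades, or it can intermediate trades with the common sellers, which adds almost no welfare. The levels are coupled so that a single private trade destroys all revenue of the second kind at all lower levels.

**Parameters.** Fix $r\in(0,1)$ and write $g=g(r)$, so $r\le g<1$. We have
$$\int_0^1\max\{0,1-r/x\}\,dx=1-h(r)\le g.$$
By continuity, there is $\beta\in[0,1)$ such that
$$\psi(x)=\max\{\beta,\,1-r/x\}\qquad\text{satisfies}\qquad\int_0^1\psi(x)\,dx=g.$$
The function $\psi$ is nonnegative and nondecreasing on $(0,1]$, and $\psi(1)<1$.

Choose positive integers $L\ge3$ and $K$ with $\psi(1)+2/K<1$. For $\ell=1,\dots,L$, put
$$n_\ell=K^{L+1-\ell},\qquad c_\ell=1/n_\ell.$$
Then $c_\ell\le1/K$, and $c_{\ell-1}=c_\ell/K$ for $\ell\ge2$.

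*Level* $\ell$ consists of the indices $(\ell,k)$ with $1\le k\le n_\ell$. Order all indices lexicographically and identify them with $1,\dots,N$. For $i=(\ell,k)$ define
$$c(i)=c_\ell,\qquad w_i=c_\ell\Big(\psi(k/n_\ell)+\frac{1+k/n_\ell}{K}\Big).$$
Then $c_\ell/K<w_i<c_\ell$, and so $w_1<w_2<\dots<w_N$.

Let $d_\ell$ be the sum of $w_i$ over level $\ell$. The right Riemann sum of $\psi$ with $n_\ell$ steps lies between $g$ and $g+1/n_\ell$. Hence
$$g+1/K\le d_\ell\le g+3/K.\tag{4}$$
Since $g\ge r$ and every $w_i<1/K$, we can *mark* a subset of each level $\ell$ whose total $w$-weight $m_\ell$ satisfies
$$r+1/K\le m_\ell\le r+2/K.\tag{5}$$

Finally, choose $\varepsilon>0$ so that $\varepsilon N^2$ is smaller than $w_1$, than $c_1^2/K$, than every $c(i)-w_i$, and than every $w_{i+1}-w_i$.

**The market.**

- Each index $i$ has a buyer $b_i$ and a common seller $s_i$.
- Buyer $b_i$ values $s_j$ at
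$$a_{ij}=\min\{c(i),w_j\}-\varepsilon(i-j)^2>0.$$
- All pairs $b_is_j$ are world edges, except the *diagonal* pairs $b_is_i$ with $i$ marked.
- Each buyer $b_i$ in levels $3,\dots,L$ has a private seller of value $c(i)$.

The only trades that earn revenue are private trades and marked diagonal trades.

No value of $b_i$ exceeds $c(i)$, and the numbers $c(i)$ sum to 1 on each level. Using all private trades gives welfare $L-2$. So
$$L-2\le W^*\le L.\tag{6}$$

**Claim 1.** The platform can earn $m:=\sum_{\ell=1}^Lm_\ell$. Every outcome without a private trade has revenue at most $m$ and welfare at most $\sum_\ell d_\ell$.

*Proof.* We have $a_{ij}\le w_j$, with equality exactly when $i=j$. This gives both upper bounds.

Now add exactly the marked diagonal edges. The full diagonal is then the unique maximum-weight matching. The prices $p_{s_j}=w_j$, with price 0 for private sellers, satisfy (1) with $u=0$. No price can be larger, since utilities are nonnegative. So the revenue is $m$. ∎

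**Claim 2.** In any outcome, if $b_ks_k\in M$, then no buyer $b_i$ with $i>k$ trades privately.

*Proof.* Let $j>k$. By the choice of $\varepsilon$, we have $a_{kj}>w_k=a_{kk}$. So $s_j$ is sold, since otherwise moving $b_k$ to $s_j$ along a world edge would increase the weight of $M$.

Suppose $s_j$ is sold to $b_i$ with $i<k$. Since $c(i)\le c(k)$ and $w_k<w_j$,
$$\min\{c(i),w_k\}+\min\{c(k),w_j\}\ge\min\{c(i),w_j\}+\min\{c(k),w_k\}.$$
Also $(k-i)^2+(j-k)^2<(j-i)^2$. Hence
$$a_{ik}+a_{kj}>a_{ij}+a_{kk}.$$
Both $b_is_k$ and $b_ks_j$ are world edges, so exchanging partners improves $M$, a contradiction. (This is the usual exchange argument for assortative matching.)

Thus the $N-k$ sellers $s_j$ with $j>k$ are all sold to buyers $b_i$ with $i>k$. There are exactly $N-k$ such buyers, so none of them trades privately. ∎

**Claim 3.** In any outcome, the private trades of a level $\ell\ge3$ earn at most $r+1/K$.

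*Proof.* Suppose $k\ge1$ buyers of level $\ell$ trade privately. Let $D$ be the number of indices in higher levels.

There are $n_\ell-k+1+D$ common sellers with index at least $(\ell,k)$. At most $n_\ell-k+D$ buyers of level at least $\ell$ buy from common sellers. So some $s_j$ with $j\ge(\ell,k)$ is either unsold or sold to a buyer of level below $\ell$. In both cases (1) gives
$$p_{s_j}\le c_{\ell-1}=c_\ell/K.$$

Every buyer $b_i\ne b_j$ of level $\ell$ has a world edge to $s_j$, and $\min\{c_\ell,w_j\}\ge w_{(\ell,k)}$. By (1),
$$
\begin{aligned}
u_{b_i}&\ge w_{(\ell,k)}-\varepsilon N^2-c_\ell/K\\
&=c_\ell\,\psi(k/n_\ell)+kc_\ell^2/K-\varepsilon N^2\\
&\ge c_\ell\,\psi(k/n_\ell)\;\ge\;c_\ell-r/k.
\end{aligned}
$$
So each private trade of level $\ell$ has price at most $r/k$, except possibly that of $b_j$. That trade has price at most $c_\ell\le1/K$. ∎

**Conclusion.** Consider an outcome with a private trade, and let $t\ge3$ be the highest level containing one. By Claim 3 and (5), its private trades earn at most $\sum_{\ell=3}^tm_\ell$. By Claim 2, all its diagonal trades lie in levels $t,\dots,L$, so they earn at most $\sum_{\ell=t}^Lm_\ell$. By (5), its revenue is therefore at most
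$$\sum_{\ell=3}^Lm_\ell+m_t=m-(m_1+m_2-m_t)\le m-r<m.$$

By Claim 1, it follows that $\mathrm{Rev}^*=m$ and that no revenue-optimal outcome has a private trade. By (4) and (6), every revenue-optimal outcome has welfare at most
$$L(g+3/K)\le\frac{L}{L-2}\,(g+3/K)\,W^*.$$
Let $K,L\to\infty$. Then $\mathrm{Rev}^*/W^*\to r$ by (5) and (6), which proves part (b). Taking $r=1/\rho$ and combining with part (a) gives $\mathrm{PRM}=\rho$. ∎

**Remark.** The model lets the platform choose among maximum-weight matchings, but Theorem 1 does not depend on this. The guarantee of Theorem 2 holds for every such matching, the matching in Claim 1 is unique, and Claims 2 and 3 cover all outcomes. So the constant is $\rho$ under any tie-breaking rule.

## 5. Proof of Theorem 3

Deciding whether a digraph has two vertex-disjoint paths joining two prescribed pairs of terminals is NP-complete [7]. Add a new vertex $x$, with an arc from the first sink to $x$ and an arc from $x$ to the second source. This shows that the following problem is NP-complete:

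> Given a loopless digraph and distinct vertices $\sigma,x,\tau$, is there a simple directed path from $\sigma$ to $\tau$ through $x$?

**Lemma.** Given such an instance with $d$ vertices and a rational $\eta\in(0,1)$, one can construct in polynomial time a market with $2d+2$ agents and $W^*\le1+\eta$ such that

- $\mathrm{Rev}^*\ge1-\eta$ if the answer is yes;
- $\mathrm{Rev}^*\le\eta$ if the answer is no.

*Proof.* Put $C=d+2$ and $Q=C^2/\eta$. Set $q_x=Q$, and $q_y=C$ for every vertex $y\ne x$.

For each vertex $y$, create a buyer $b_y$ and a seller $s_y$, joined by a world edge of value $q_y$. These edges form a matching $M_0$. Add one more buyer $b_0$ and one more seller $s_\infty$. The non-world pairs of positive value are:

- $b_zs_y$, of value $q_y-1$, for each arc $(z,y)$;
- $b_0s_\sigma$ and $b_\tau s_\infty$, each of value $C-1$.

The $d$ sellers other than $s_x$ contribute at most $C^2$ to any matching. Hence $W^*\le Q+C^2$.

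Let $M$ be the matching of any outcome, and consider a nontrivial component of $M\triangle M_0$. Since $M_0$ consists of world edges, the component's $M$-weight minus its $M_0$-weight is nonnegative. Compute this difference seller by seller:

- $s_\infty$ contributes $C-1$;
- a seller $s_y$ matched in $M$ contributes $-1$;
- a seller $s_y$ unmatched in $M$ contributes $-q_y\le-C$.

So the component contains $s_\infty$, and all its sellers are matched in $M$. It is therefore an alternating path from $s_\infty$ to a buyer not covered by $M_0$, which must be $b_0$. Read from $b_0$, it traces a simple $\sigma$–$\tau$ path in the digraph.

If the answer is no, then $s_x$ is never sold on a platform edge, so $\mathrm{Rev}^*\le C^2$.

If the answer is yes, add exactly the platform edges corresponding to one simple $\sigma$–$\tau$ path through $x$. Augmenting $M_0$ along them gains at least $C-1-d>0$. By the structure just proved, the result is the unique maximum-weight matching. It sells $s_x$ on a platform edge, at price
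$$W(G)-W(G-s_x)\ge Q-C^2.$$

Dividing all values by $Q$ proves the lemma. ∎

**Part (a).** We may assume $c$ is a positive integer. Take $\eta=2^{-n^c-2}$ with $n=2d+2$. All values have polynomially many bits, and the gap $(1-\eta)/\eta$ exceeds $2^{n^c}$.

**Part (b), upper bound.** Let $r=h^{-1}(\gamma)$. Since $\mathrm{Rev}^*\le W^*$, Theorem 2 gives approximation ratio
$$\frac1r=\frac{1+\ln(1/r)}{\gamma}.$$
Taking logarithms shows that $\ln(1/r)\sim\ln(1/\gamma)$ as $\gamma\to0$. So the ratio is $(1+o(1))\gamma^{-1}\ln(1/\gamma)$.

**Part (b), lower bound.** For small fixed $\gamma$, put
$$k=\lceil1/\gamma\rceil,\qquad T=\lfloor H_k/\gamma\rfloor-k-1>0.$$
Take the market of the lemma with $\eta=1/(Tk)$ and multiply its values by $T$. Form its disjoint union with $A(k,1)$, giving value zero to all pairs across the two parts. Welfare and revenue add over the parts.

By (3), the union has
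$$W^*\le k+T+1\le H_k/\gamma,\qquad W^*-W_0\ge H_k\ge\gamma W^*.$$
Its optimal revenue is at least $T-1/k$ if the answer is yes, and at most $1+1/k$ if the answer is no. The ratio of these bounds is $(1-o(1))\gamma^{-1}\ln(1/\gamma)$. ∎

## 6. The fee-cap theorem for gross substitutes

We now turn to the model of [3] and [1, Chapter 2], with general valuations. Each seller $j\in S$ owns one item. Buyer $i$ knows a set $N_i\subseteq S$ of sellers and has a monotone valuation $v_i:2^S\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$.

If the sellers in $J\subseteq S$ join the platform, buyer $i$ may receive any items in $N_i\cup J$. Let $F(J)$ be the maximum welfare under this constraint, and let $F_{-j}(J)$ be the maximum without item $j$. The unconstrained optimum is $F(S)$. Define
$$p_j(J)=F(J)-F_{-j}(J).$$
Seller $j$ receives $(1-\alpha)p_j(J)$ if $j\in J$, and $p_j(J)$ otherwise.

Gross-substitutes valuations are submodular, and for them the $p_j(J)$ are the maximum Walrasian prices [5]. So in that case this is the pricing rule of [3].

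A distribution over $J$ is a *coarse correlated equilibrium* if no seller gains in expectation by always joining or by never joining. Every mixed Nash equilibrium is one.

**Theorem 4.** Let $\alpha\in[0,1)$ and let all valuations be submodular, for example gross substitutes. Every coarse correlated equilibrium satisfies
$$F(S)\le\frac{2-\alpha}{1-\alpha}\,\mathbb E\,F(J).$$

The factor is tight by the unit-demand example in [3]. The proof adapts the single-seller deviation argument of [3], applying it at every profile as in Roughgarden's smoothness method [8].

*Proof.* Fix $J$. Let $(X_i)$ be an allocation attaining $F(J)$, and let $(O_i)$ attain $F(S)$. Set $\lambda_j=v_i(X_i)-v_i(X_i-j)$ if $j\in X_i$, and $\lambda_j=0$ if $j$ is unallocated.

Removing $j$ from the allocation shows that $p_j(J)\le\lambda_j$. Submodularity gives $\sum_{j\in X_i}\lambda_j\le v_i(X_i)$. Hence
$$\sum_jp_j(J)\le\sum_j\lambda_j\le F(J).\tag{7}$$

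If $j\in O_i\setminus X_i$, then once $j$ has joined we may move its item to buyer $i$. So
$$F(J\cup\{j\})-F(J)\ge v_i(X_i\cup\{j\})-v_i(X_i)-\lambda_j.$$
For every other $j$, the left side is nonnegative. By submodularity and monotonicity,
$$\sum_{j\in O_i\setminus X_i}\big(v_i(X_i\cup\{j\})-v_i(X_i)\big)\ge v_i(O_i)-v_i(X_i).$$
Also $F_{-j}(J\cup\{j\})=F_{-j}(J)$. Summing over $j$ and using (7) therefore gives
$$\sum_j\big(p_j(J\cup\{j\})-p_j(J)\big)=\sum_j\big(F(J\cup\{j\})-F(J)\big)\ge F(S)-2F(J).\tag{8}$$

In equilibrium, the expected payoff of seller $j$ is at most $\mathbb E\,p_j(J)$. It is at least $(1-\alpha)\,\mathbb E\,p_j(J\cup\{j\})$, the payoff from always joining. Thus
$$\mathbb E\big[p_j(J\cup\{j\})-p_j(J)\big]\le\frac{\alpha}{1-\alpha}\,\mathbb E\,p_j(J).$$
Summing over $j$ and applying (7) and (8) gives
$$F(S)-2\,\mathbb E F(J)\le\frac{\alpha}{1-\alpha}\,\mathbb E F(J),$$
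which rearranges to the claim. ∎
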